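\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rist}{rist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\T}{\mathcal{T}}

\title{Maximal subgroups of multi-EGS groups and spinal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p$ an odd prime, the Grigorchuk--Gupta--Sidki (GGS-)groups on the $p$-adic tree are known to have no maximal subgroups of infinite index. We show that, for $m\ge3$, this holds for all GGS-groups on the $m$-adic tree if and only if $m$ is a power of an odd prime. In that case it holds for all multi-GGS and multi-EGS groups, torsion or not. We find all the exceptions when $m$ is a power of~$2$. We also give a necessary and sufficient criterion for spinal groups with one spine, which answers a question of Francoeur and Garrido on \v{S}uni\'{c} groups.
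\end{abstract}

\maketitle

\section{Introduction}

The groups of Grigorchuk~\cite{Grigorchuk} and of Gupta and Sidki~\cite{GS} act on rooted trees and are generated by a rooted automorphism together with automorphisms directed along a path. Varying this construction gives the GGS-groups, the multi-GGS and multi-EGS groups, the \v{S}uni\'{c} groups and, more generally, the spinal groups~\cite{BGS}. We ask which of them lie in the class $\MF$ of groups whose maximal subgroups all have finite index.

Pervova~\cite{Per00,Per05} showed that $\MF$ contains the torsion Grigorchuk groups and the torsion GGS-groups on the $p$-adic tree, for $p$ an odd prime. This was extended to torsion multi-GGS groups by Alexoudas, Klopsch and Thillaisundaram~\cite{AKT}, who speculated that every just infinite multi-GGS group is in~$\MF$, and to torsion multi-EGS groups by Klopsch and Thillaisundaram~\cite{KT}. Garciarena and Petschick~\cite{GP} treated torsion multi-GGS groups of prime-power degree, under a condition on the defining vectors. Without the torsion hypothesis, the best result for these families is due to Francoeur and Thillaisundaram~\cite{FT}: every GGS-group of odd prime degree is in~$\MF$.

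The first finitely generated branch groups outside $\MF$ were found by Bondarenko~\cite{Bon}. Francoeur and Garrido~\cite{FG} proved that the non-torsion \v{S}uni\'{c} groups on the binary tree, apart from the infinite dihedral group, are outside~$\MF$, and asked whether all torsion \v{S}uni\'{c} groups are in~$\MF$. Further examples appear in~\cite{GP,Pet,RT}.

Label the first-level vertices of the $m$-adic tree by $X=\Z/m\Z$, and let $a$ be the rooted automorphism $x\mapsto x+1$. A \emph{multi-EGS group} is generated by $a$ and some directed automorphisms~$b$. Each $b$ fixes the first level, acts as $b$ below one vertex $j\in X$, called its \emph{spine}, and acts as powers of $a$ below the others. We always assume that these powers of $a$ together generate $\langle a\rangle$. With one spine we get the multi-GGS groups. With one directed generator $b=(b,a^{e_1},\dots,a^{e_{m-1}})$ we get the GGS-group with defining vector $\mathbf e=(e_1,\dots,e_{m-1})$.

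\begin{theorem}\label{thm:degree}
For $m\ge3$ the following are equivalent:
\begin{enumerate}
\item[(i)] $m$ is a power of an odd prime;
\item[(ii)] every multi-EGS group on the $m$-adic tree is in $\MF$;
\item[(iii)] every GGS-group on the $m$-adic tree is in $\MF$.
\end{enumerate}
\end{theorem}

In prime-power degree we can decide the question for each individual group.

\begin{theorem}\label{thm:EGS}
Let $m$ be a prime power and let $G$ be a multi-EGS group on the $m$-adic tree. Then $G\notin\MF$ if and only if $m=2^k\ge4$ and there is a spine $j_0$ such that
\begin{itemize}
\item $j_0+m/2$ is not a spine;
\item the generators with spine $j_0$ act as non-trivial powers of $a$ only below $j_0+m/2$;
\item the other directed generators act as non-trivial powers of $a$ only below $j_0$.
\end{itemize}
In particular, the only multi-GGS groups of prime-power degree outside $\MF$ are the GGS-groups of degree $2^k\ge4$ with defining vector $(0,\dots,0,1,0,\dots,0)$, the $1$ being in the middle.
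\end{theorem}

The directed automorphisms may also vary with the level. A \emph{spinal group with one spine} is generated by $a$ and a finite abelian group $B$, where $b\in B$ acts below the vertex $0^nw$, for $0\ne w\in X$, as $a^{\omega_{n,w}(b)}$; see Section~3 for the precise definition.

\begin{theorem}\label{thm:spinal}
Let $m$ be $2$ or a power of an odd prime, and let $G$ be a spinal group with one spine on the $m$-adic tree, not infinite dihedral. Then $G\notin\MF$ if and only if there are $b\in B$, non-trivial subgroups $C_1,\dots,C_k$ generating $B$, and $y_{n,i}\in X\setminus\{0\}$ such that, for all $i$ and all large~$n$,
\[
\omega_{n,w}(C_i)=0\quad\text{for }w\ne y_{n,i},\qquad\text{and}\qquad y_{n+1,i}=(-1)^n\omega_{n,-y_{n,i}}(b).
\]
\end{theorem}

\begin{corollary}\label{cor:Sunic}
\begin{enumerate}
\item[(i)] A spinal group with one spine on the binary tree is in $\MF$ if and only if it is torsion or infinite dihedral.
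\item[(ii)] For $p$ odd, every \v{S}uni\'{c} group on the $p$-adic tree is in $\MF$.
\item[(iii)] For $m$ a power of an odd prime, the group generated by $a$, $b_1=(b_1^{-1},a,1,\dots,1)$ and $b_2=(b_2^{-1},1,\dots,1,a)$ is not in $\MF$.
\end{enumerate}
\end{corollary}

So every torsion \v{S}uni\'{c} group is in~$\MF$, which answers the question in~\cite{FG}. If a group of $p$-power degree in these families lies in $\MF$ and is torsion or has the congruence subgroup property, then its finite quotients are $p$-groups, so its maximal subgroups are normal of index~$p$. The congruence subgroup property is known for all \v{S}uni\'{c} groups except the dihedral one~\cite{FG}, and for all multi-GGS groups of odd prime degree except the GGS-group with constant vector~\cite{GU}.

In every other degree both behaviours occur.

\begin{theorem}\label{thm:composite}
Let $G$ be the GGS-group on the $m$-adic tree with defining vector $\mathbf e$.
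\begin{enumerate}
\item[(i)] Suppose that $e_y$ is a unit for some $y\in X$ with $2y\ne0$. Suppose also that for each prime $p\mid m$, with $p^k$ the $p$-part of $m$, there is $x\not\equiv0\pmod{p^k}$ such that $p$ does not divide $\sum_{w\equiv x\ (p^k)}e_w$. Then $G\in\MF$.
\item[(ii)] Suppose that $m=qr$ with $1<q<r$ coprime, that $e_q=e_r=1$ and $e_{q+r}=-1$, and that all other entries vanish. Then $G\notin\MF$.
\end{enumerate}
\end{theorem}

Part (i) applies to $\mathbf e=(1,0,\dots,0)$ for every $m\ge3$. We do not obtain a full classification when $m$ is not a prime power.

As in earlier work, we follow Pervova's strategy of projecting a dense subgroup down the tree, and we rely on Francoeur's theorem~\cite{Fra} that such projections stay proper. In place of word-length estimates for single elements, we follow the whole quotient graph of the subgroup acting on a Bass--Serre tree, in the spirit of Stallings~\cite{Sta}. An Euler characteristic count shows that this graph becomes a tree, and we then determine which trees can persist. For $m$ a power of~$2$, the resulting dense subgroups are analogues of those in~\cite{FG}. Exceptions for $p=2$ also arise in the study of branch structures of GGS-groups of prime-power degree~\cite{DFG}.

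\smallskip
\noindent\textit{Organisation.} Section~2 collects preliminaries, and Section~3 introduces the spinal groups and studies their quotients. Section~4 reduces the problem to subgroups of a free product, which are analysed in Sections~5 and~6. Section~7 constructs maximal subgroups of infinite index and completes the proofs.

\smallskip
\noindent\textit{Notation.} Groups act on the right, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.

\section{Preliminaries}

\subsection{The $m$-adic tree}
Let $m\ge2$ and let $T$ be the rooted tree with vertex set $X^*$. The \emph{section} $g|_v$ of $g\in\Aut T$ at a vertex $v$ is defined by $(vu)^g=v^gu^{g|_v}$. For $G\le\Aut T$, we write $\St_G(n)$ for the pointwise stabiliser of~$X^n$, and $\rist_G(v)$ for the subgroup acting trivially outside the subtree at~$v$. We put
\[
\pr_v(G)=\{g|_v\mid g\in G,\ v^g=v\},\qquad
G^{[n]}=\{g\in\St_{\Aut T}(n)\mid g|_v\in G\text{ for all }v\in X^n\}.
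\]
The group $G$ is \emph{weakly branch} if it is transitive on each level and all $\rist_G(v)$ are non-trivial, hence infinite.

\subsection{The class $\MF$}
If a proper subgroup of a finitely generated group $\Gamma$ maps onto every finite quotient, then any maximal subgroup containing it has infinite index, so $\Gamma\notin\MF$.

The class of virtually metanilpotent groups is closed under subgroups, quotients, finite direct products and finite extensions.

\begin{lemma}\label{lem:meta}
\begin{enumerate}
\item[(i)] Finitely generated virtually metanilpotent groups are in $\MF$.
\item[(ii)] If $\Gamma/N_1$ is virtually metanilpotent and $\Gamma/N_2$ is virtually nilpotent, then $\Gamma/[N_1,N_2]$ is virtually metanilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that such a group $\Gamma$ has a maximal subgroup $M$ of infinite index. We may assume that $M$ is core-free. Choose a non-trivial nilpotent normal subgroup $Y$ with $\Gamma/Y$ virtually nilpotent. Then $Z(Y)$ is a complement to $M$ and a simple $\Gamma/Y$-module. By a theorem of Hall~\cite{Hall}, simple modules for finitely generated virtually nilpotent groups are finite, a contradiction.

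(ii) There are a normal subgroup $\Gamma_0$ of finite index and an integer $c$ such that $Y=\gamma_c(\Gamma_0)\le N_2$ and $\gamma_c(Y)\le N_1$. Then $\gamma_{c+1}(Y)\le[N_1,N_2]$.
\end{proof}

\section{The spinal groups}

\subsection{Definition and basic properties}
Let $A=\langle a\rangle$ be cyclic of order~$m$ and let $J\subseteq X$ be a non-empty set of \emph{spines}. For $j\in J$ let $B_j$ be a non-trivial finite abelian group, whose elements we call \emph{directed}, and put $B=\prod_jB_j$. Let $\omega_{n,w}\colon B\to\Z/m\Z$, for $n\ge0$ and $w\in X\setminus\{0\}$, be homomorphisms such that
\begin{enumerate}
\item[(S1)] for each $n$, the images of the $\omega_{n,w}$ generate $\Z/m\Z$;
\item[(S2)] for each directed $b\ne1$, there are infinitely many $n$ with $\omega_{n,w}(b)\ne0$ for some~$w$.
\end{enumerate}
By (S2), the exponent of $B$ divides~$m$.

Let $F$ be the free product of $A$ and the~$B_j$. Let $\alpha\colon F\to\Z/m\Z$ be the exponent sum in~$a$, and put $F^\circ=\ker\alpha$. The group $F$ acts on $X$ by $x^g=x+\alpha(g)$. For each $n$ we define \emph{sections at level~$n$}, that is, a homomorphism $F\to F\wr A$, by $(gh)|_x=g|_xh|_{x^g}$ and
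\[
a|_x=1,\qquad b|_j=b,\qquad b|_{j+w}=a^{\omega_{n,w}(b)}\qquad(b\in B_j,\ w\ne0).
\]
Using the levels $n,n+1,\dots$ in turn gives an action $\pi_n\colon F\to\Aut T$. We put $G_n=\pi_n(F)$ and call $G=G_0$ a \emph{spinal group}. Elements of $F$ and their images in $G_n$ are denoted by the same letters.

The multi-EGS groups are those for which $\omega_{n,w}=\omega_w$ is independent of~$n$. The \v{S}uni\'{c} groups~\cite{Sunic} have $m$ prime, $|J|=1$, $\omega_{n,w}=0$ for $w\ne1$, and $\omega_{n,1}=\omega_{0,1}\circ\rho^n$ for some $\rho\in\Aut B$.

For $b\in B_j$ and $z\in X$ put $b_{[z]}=b^{a^{z-j}}$. This element has section $b$ at $z$ and section $a^{\omega_{n,w}(b)}$ at $z+w$. The $b_{[z]}$ generate~$F^\circ$. By (S1) we have $\pr_x(F)=F$ at every level. Hence $G$ is transitive on each~$X^n$, and $\pr_v(G)=G_n$ for $v\in X^n$.

\begin{lemma}\label{lem:kernel}
If $g\in\ker\pi_n$, then all sufficiently deep iterated sections of $g$ are trivial in~$F$. In particular $\ker\pi_n\le F'$.
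\end{lemma}

\begin{proof}
Let $\ell(g)$ be the number of directed syllables in the normal form of~$g$. Then $\sum_x\ell(g|_x)\le\ell(g)$. If $\ell(g|_x)=\ell(g)\ge2$, then $g|_x$ is a product of directed elements in which consecutive ones have different spines, so all sections of $g|_x$ are shorter. Thus deep sections have $\ell\le1$. Such an element that acts trivially on $T$ is conjugate to a directed element, so it is trivial by~(S2). Finally, $\alpha(g)=0$, and the image of $g$ in $B$ is the product of the images of its sections.
\end{proof}

All our criteria are instances of the following condition.

\smallskip
\noindent\textbf{Condition (E).} There are $j_0\in J$, an element $b\in B_{j_0}$, non-trivial subgroups $C_i\le B_{j_i}$ for $1\le i\le k$ which generate~$B$, and $y_{n,i}\in X\setminus\{0\}$ such that, for all $i$ and all large~$n$,
\begin{enumerate}
\item[(E1)] $\omega_{n,w}(C_i)=0$ for $w\ne y_{n,i}$;
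\item[(E2)] $y_{n+1,i}=j_0-j_i+(-1)^n\omega_{n,-y_{n,i}}(b)$.
\end{enumerate}

\begin{lemma}\label{lem:E}
If a multi-EGS group satisfies \textup{(E)}, then $m$ is even, $j_0+m/2\notin J$, and
\[
\omega_w(B_{j_0})=0\ \text{ for }w\ne m/2,\qquad \omega_w(B_j)=0\ \text{ for }j\ne j_0,\ w\ne j_0-j.
\]
If $m$ is a power of $2$, the converse holds.
\end{lemma}

\begin{proof}
By (S2) and (E1), $y_{n,i}=y_i$ is independent of~$n$. If $j_i=j_0$, then (E2) gives $y_i=\pm\omega_{-y_i}(b)$ for both signs, so $y_i=m/2=\omega_{m/2}(b)$. These $C_i$ generate $B_{j_0}$, so $\omega_w(B_{j_0})=0$ for $w\ne m/2$. If $j_i\ne j_0$, then (E2) excludes $y_i=m/2$, and therefore gives $y_i=j_0-j_i$.

For the converse, $\omega_{m/2}$ is injective on $B_{j_0}$ by (S2). Take $b$ to be the involution in $B_{j_0}$ and the $C_i$ to be the groups~$B_j$.
\end{proof}

\subsection{Proper quotients}
In this subsection we assume one of the following:
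\begin{enumerate}
\item[(a)] $m$ is a prime power and $G$ is a multi-EGS group;
\item[(b)] $m$ is $2$ or a power of an odd prime, and $|J|=1$;
\item[(c)] $G$ is a GGS-group and $e_y$ is a unit for some $y$ with $2y\ne0$.
\end{enumerate}
At each level $n$ we can then choose a directed element $d$ and $y\ne0$ with $\omega_{n,y}(d)=1$. In case (c) we choose them with $2y\ne0$.

\begin{lemma}\label{lem:pairs}
Let $x\ne x'$ in $X$, and let $\theta,\theta'\colon G_{n+1}\to Q$ be epimorphisms with $\theta(h|_x)=\theta'(h|_{x'})$ for all $h\in\St_{G_n}(1)$. Then $Q$ is virtually nilpotent. It is finite cyclic unless $x-x'=y=-y$.
\end{lemma}

\begin{proof}
Put $s=\theta(a)$ and $t=\theta'(a)$. Taking $h=b_{[x]}$ shows that $\theta(b)\in\langle t\rangle$ for all directed~$b$, so $Q=\langle s,t\rangle$. If $x-y\ne x'$, then $h=d_{[x-y]}$ gives $s\in\langle t\rangle$. Similarly $t\in\langle s\rangle$ if $x'-y\ne x$.

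So let $x-x'=y=m/2$. If $m=2$, then $Q$ is a quotient of the infinite dihedral group. Otherwise we are in case (a) with $m=2^k\ge4$. We have $\theta(d)=t$ and $\theta'(d)=s$, so $u=[d,d^a]$ has images $[t,t^s]$ and $[s,s^t]$. Modulo these two elements $[s,t]$ is central, so $Q$ becomes nilpotent, hence finite. It therefore suffices to show that they lie in a nilpotent normal subgroup of~$Q$.

If $\omega_w(d)=0$ for all $w\ne y$, then $u=1$. Suppose that $\omega_w(d)\ne0$ for some $w\ne y$. Then $h=d_{[x-w]}$ gives $s^{\omega_w(d)}\in\langle t\rangle$, so $s^{m/2}$ is central in~$Q$. Let $j$ be the spine of~$d$, and let $U$ consist of the elements of $\St_{G_{n+1}}(1)$ with trivial sections outside $\{j,j+1\}$. Then $U$ is normal in $\St_{G_{n+1}}(1)$, contains~$u$, and commutes with $U^{a^{m/2}}$. Hence $\theta(U)$ is abelian. By Fitting's theorem its conjugates generate a nilpotent normal subgroup of~$Q$. The same holds for $\theta'(U)$, and the product of these two subgroups is nilpotent.
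\end{proof}

For $N\trianglelefteq G$, $v\in X^n$ and $x\in X$, define
\[
N_n=\pr_v(N)\trianglelefteq G_n,\qquad K_n=\pr_v(\rist_G(v))\trianglelefteq G_n,\qquad R_n=\pr_x(\rist_{G_n}(x))\trianglelefteq G_{n+1}.
\]
By transitivity these groups are independent of $v$ and~$x$. We have
\begin{equation}\label{eq:K}
K_{n+1}=\pr_x\bigl(K_n\cap\rist_{G_n}(x)\bigr)\ge[\pr_x(K_n),R_n],\qquad N\ge[N_n,K_n]^{[n]}.
\end{equation}
If $N\ne1$, then some $N_n$ contains an element $g$ with $\alpha(g)=l\ne0$. For any such $g$, considering $[h,g]$ gives
\begin{equation}\label{eq:conj}
(h|_x)^{g|_x}\equiv h|_{x+l}\pmod{N_{n+1}}\qquad\text{for all }h\in\St_{G_n}(1),\ x\in X.
\end{equation}
So Lemma~\ref{lem:pairs} applies to $Q=G_{n+1}/N_{n+1}$.

\begin{proposition}\label{pro:quotients}
Either $G$ is virtually metanilpotent, or $G$ is weakly branch and all its proper quotients are virtually metanilpotent.
\end{proposition}

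\begin{proof}
Fix $x\in X$. For $x'\ne x$ let $Y_{x'}=\{h|_x\mid h\in\St_{G_n}(1),\ h|_{x'}=1\}$. By Goursat's lemma, Lemma~\ref{lem:pairs} applies to $G_{n+1}/Y_{x'}$. So these quotients are virtually nilpotent, and all but at most one are finite. The left-normed commutator of the $m-1$ groups $Y_{x'}$, in any order, lies in~$R_n$. Hence $G_{n+1}/R_n$ is virtually nilpotent.

The group $G_{n+1}/\pr_x(K_n)$ is a quotient of a subgroup of $G_n/K_n$. By \eqref{eq:K}, Lemma~\ref{lem:meta}(ii) and induction, every $G_n/K_n$ is virtually metanilpotent. If some $K_n$ is trivial, then $G$ is virtually metanilpotent, since $\St_G(n)\le G_n^{[n]}$. Otherwise $G$ is weakly branch.

Let $1\ne N\trianglelefteq G$. By \eqref{eq:conj}, some $G_n/N_n$ is virtually nilpotent. Then $G_n/[N_n,K_n]$ is virtually metanilpotent, and by \eqref{eq:K} so is~$G/N$.
\end{proof}

\section{Prodense subgroups}

A subgroup $M\le G$ is \emph{prodense} if $MN=G$ for all $1\ne N\trianglelefteq G$. We use the following result of Francoeur.

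\begin{theorem}\cite[Thm.~3.2]{Fra}\label{thm:Fra}
If $M$ is a proper prodense subgroup of a weakly branch group~$G$, then $\pr_v(M)\ne\pr_v(G)$ for every vertex~$v$.
\end{theorem}

\begin{proposition}\label{pro:reduction}
Assume \textup{(a)}, \textup{(b)} or the hypotheses of Theorem~\ref{thm:composite}\textup{(i)}, and suppose that $G\notin\MF$. Then there is a finitely generated $H_0\le F$ such that the groups $H_{n+1}=\pr_0(H_n)$, with sections taken at level~$n$, satisfy
\begin{equation}\label{eq:H}
H_nF'=F\quad\text{and}\quad H_n\ne F\qquad\text{for all }n.
\end{equation}
\end{proposition}

\begin{proof}
Let $M$ be a maximal subgroup of infinite index. By Proposition~\ref{pro:quotients} and Lemma~\ref{lem:meta}(i), $G$ is weakly branch and $M$ contains no non-trivial normal subgroup of~$G$. Hence $M$ is prodense. By Lemma~\ref{lem:kernel} we can choose a finitely generated $H_0\le\pi_0^{-1}(M)$ with $H_0F'=F$. Since $\pi_n(H_n)\le\pr_{0^n}(M)$, Theorem~\ref{thm:Fra} gives $H_n\ne F$.

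It remains to show that $H_nF'=F$ implies $H_{n+1}F'=F$. If $m$ is a power of~$p$, then the image of $F$ in $(F/F')\wr A$ is a finite $p$-group. So $H_n$ maps onto it, and the claim follows.

In the remaining case take $J=\{0\}$ and let $p$ and $p^k$ be as in Theorem~\ref{thm:composite}(i). Identify $F^\circ/(F^\circ)'(F^\circ)^p$ with $\F_p[A]$, so that $b$ corresponds to~$1$. The image of $H_n\cap F^\circ$ is an ideal containing an element $f$ of augmentation~$1$. Let $\nu$ be the sum of the elements of $\langle a^{p^k}\rangle$. As $f^{p^k}$ is supported on this subgroup, $\nu=\nu f^{p^k}$ lies in the ideal. Now $\nu$ is the image of $\prod_{i=1}^{m/p^k}b_{[ip^k]}$. The section of this product at $0$ lies in $bAF'$, and by hypothesis another of its sections is a power of $a$ with exponent prime to~$p$. The groups $\pr_x(H_n)$ are conjugate, so $H_{n+1}$ maps onto $F/F'F^p$. This holds for all $p\mid m$, so $H_{n+1}F'=F$.
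\end{proof}

In the next two sections $m$ is arbitrary, and $(H_n)$ is any such sequence of finitely generated groups satisfying~\eqref{eq:H}. Conjugating one $H_n$ only conjugates the later ones, and we do so freely.

\section{Obtaining a tree}

\subsection{The Bass--Serre tree}
We refer to \cite{Bass,Serre} for Bass--Serre theory. Let $\T$ be the tree with \emph{white} vertices $Ag$, \emph{black} vertices $B_jg$, and edges $(j,g)$ joining $Ag$ to $B_jg$, where $g\in F$ and $j\in J$. The group $F$ acts on $\T$ on the right, freely on the edges. The vertex $B_jg$ and the edge $(j,g)$ have \emph{type} $j$ and \emph{colour} $j+\alpha(g)\in X$. Translation by $h$ adds $\alpha(h)$ to all colours. At each white vertex there is exactly one edge of each type and colour.

Fix a level $n$ and put $\lambda_x(g)=g|_{x-\alpha(g)}$. Then $\lambda_x(ag)=\lambda_x(g)$. For $b\in B_j$ and $c=j+\alpha(g)$ we have
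\begin{equation}\label{eq:lambda}
\lambda_x(bg)=\begin{cases}b\,\lambda_x(g)&\text{if }x=c,\\ a^{\omega_{n,x-c}(b)}\lambda_x(g)&\text{if }x\ne c.\end{cases}
\end{equation}
We therefore get a map $\sigma_x\colon\T\to\T$ which sends an edge $(j,g)$ of colour $x$ to $(j,\lambda_x(g))$, and collapses any other edge $(j,g)$ to the white vertex $A\lambda_x(g)$. It satisfies
\[
\sigma_x(\tau h)=\sigma_{x-\alpha(h)}(\tau)\,\lambda_x(h)\qquad(\tau\in\T,\ h\in F).
\]
Two distinct edges of colour $x$ at a white vertex $Ag$ have types $j\ne j'$. Their images are $(j,\lambda_x(g))$ and $(j',\lambda_x(g))$. Hence
\begin{equation}\label{eq:split}
\text{these images share a white vertex and have different colours.}
\end{equation}

\subsection{The quotient graphs}
By \eqref{eq:H}, the finitely generated group $H_n$ fixes no vertex. So it has a unique minimal invariant subtree $\T_n$, and $\Delta_n=\T_n/H_n$ is finite. Put $L_n=H_n\cap F^\circ$ and $\tilde\Delta_n=\T_n/L_n$. Colours are defined on $\tilde\Delta_n$. Since $\alpha(H_n)=\Z/m\Z$, each edge or black vertex of $\Delta_n$ has exactly one preimage of each colour in $\tilde\Delta_n$.

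The stabiliser of $B_jg$ in $H_n$ is $C^g$ for some $C\le B_j$. As $B_j$ is abelian, $C$ depends only on the image $\beta$ of $B_jg$ in $\Delta_n$, and we write $C=C_\beta$.

\begin{lemma}\label{lem:steady}
For all large $n$ we have $\sigma_0(\T_n)=\T_{n+1}$, and $\sigma_0$ induces bijections from the edges and black vertices of colour $0$ in $\tilde\Delta_n$ to the edges and black vertices of $\Delta_{n+1}$. These bijections preserve the groups~$C_\beta$.
\end{lemma}

\begin{proof}
The subtree $\sigma_0(\T_n)$ is $H_{n+1}$-invariant, so it contains $\T_{n+1}$. Its edges and black vertices are images of those of colour~$0$. Hence the number of edges of $\Delta_n$ is non-increasing. Once this number is constant, we have $\sigma_0(\T_n)=\T_{n+1}$ and the map on edges is bijective. From then on the number of black vertices is non-increasing. Once that is constant too, the groups $C_\beta$ can only grow, so they stabilise.
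\end{proof}

From now on $n$ is large, and we use these bijections to identify the edges and black vertices of all the~$\Delta_n$. The type, the valence and the group of a black vertex are then independent of~$n$.

For each $x\in X$, the pair $(\pr_x(H_n),\sigma_x(\T_n))$ is conjugate to $(H_{n+1},\T_{n+1})$. So $\sigma_x$ induces a map from $\tilde\Delta_n$ to a copy $\Delta_{n+1}^x$ of $\Delta_{n+1}$, which is bijective on the edges of colour $x$ and collapses all other edges.

\begin{proposition}\label{pro:tree}
For all large $n$, the graph $\Delta_n$ is a tree. Exactly one of its white vertices has non-trivial stabiliser, and this stabiliser has order~$m$.
\end{proposition}

\begin{proof}
Let $W_n$ be the number of white vertices of $\Delta_n$, and let $s_n=\sum(1-1/|A_\tau|)$, where $A_\tau$ runs over their stabilisers. Put $\varepsilon_n=0$ if the groups $\alpha(A_\tau)$ generate $\Z/m\Z$, and $\varepsilon_n=1$ otherwise. Two non-trivial stabilisers contribute at least $1$ to $s_n$. Hence
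\begin{equation}\label{eq:first}
s_n+\varepsilon_n-1+1/m\ge0,
\end{equation}
with equality exactly when the white stabilisers are as claimed.

For any prime $p$, the maps $\sigma_x$ give an isomorphism on $1$-chains over $\F_p$, and so an injection of cycle spaces
\[
\Sigma\colon H_1(\tilde\Delta_n;\F_p)\longrightarrow\bigoplus_{x\in X}H_1(\Delta_{n+1}^x;\F_p).
\]
Let $\delta_n$ be the dimension of its cokernel. The graph $\tilde\Delta_n$ has $m$ times as many edges and black vertices as $\Delta_{n+1}$. Since $L_n$ meets the white stabilisers trivially, it has $\sum m/|A_\tau|=m(W_n-s_n)$ white vertices. Comparing Euler characteristics gives
\begin{equation}\label{eq:euler}
\delta_n/m=W_n-W_{n+1}-s_n+1-1/m,
\end{equation}
whatever $p$ is.

We claim that
\begin{equation}\label{eq:second}
\delta_n/m-\varepsilon_{n+1}\ge0.
\end{equation}
Suppose that $\varepsilon_{n+1}=1$, and choose $p\mid m$ such that $\alpha$ vanishes modulo $p$ on all white stabilisers of $H_{n+1}$. For a group acting on a tree, the first $\F_p$-homology of the quotient graph is the largest elementary abelian $p$-quotient in which all vertex stabilisers die. So the cokernel of $\Sigma$ is the largest elementary abelian $p$-quotient of $P=\prod_x\pr_x(H_n)$ that kills the image of $L_n$ and the vertex stabilisers of each factor. View $\omega_{n,w}$ as a homomorphism on $F$ vanishing on~$A$, and define $\xi\colon P\to\F_p^X$ by
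\[
\xi\bigl((g_x)_{x}\bigr)=\Bigl(\alpha(g_x)-\sum_{w\ne0}\omega_{n,w}(g_{x-w})\Bigr)_{x}.
\]
This homomorphism is onto, because each factor contains an element of~$aF'$. The same formula vanishes on the tuple of sections of every $b_{[z]}$, so $\xi$ kills the image of~$L_n$. It kills the white stabilisers by the choice of~$p$.

Now consider an element of a black stabiliser in the factor~$x$. By Lemma~\ref{lem:steady} it is $h|_x$ for some $h\in L_n$ fixing a black vertex of colour~$x$. The other sections of $h$ fix white vertices. Hence $\xi$ kills the black stabilisers too. Thus $\delta_n\ge m$, which proves~\eqref{eq:second}.

By \eqref{eq:euler}, the left-hand sides of \eqref{eq:first} and \eqref{eq:second} add up to
\[
(W_n+\varepsilon_n)-(W_{n+1}+\varepsilon_{n+1}).
\]
So the positive integers $W_n+\varepsilon_n$ are non-increasing, and for large $n$ both inequalities are equalities. This gives the statement on white stabilisers. It also gives $\delta_n=0$, so $\Sigma$ is an isomorphism. Consequently the part of a cycle of $\tilde\Delta_n$ in any one colour is again a cycle. Hence every circuit (simple closed path) in $\tilde\Delta_n$ is monochromatic.

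Suppose that $\tilde\Delta_n$ has a circuit, without loss of generality of colour~$0$. Run round it indefinitely, lift this walk to $\T_n$, apply $\sigma_0$, and project to $\tilde\Delta_{n+1}$. The resulting infinite walk does not backtrack, by Lemma~\ref{lem:steady}. By \eqref{eq:split} it changes colour at every white vertex. Some segment of it is a circuit. This circuit is monochromatic, so the segment has no white vertex in its interior. It therefore consists of two distinct edges of the same type and colour at one white vertex, which is impossible. So $\tilde\Delta_n$ is a tree, and since $\Sigma$ is onto, so is $\Delta_{n+1}$.
\end{proof}

\section{Obtaining condition (E)}

We call the white vertex with non-trivial stabiliser the \emph{root} of~$\Delta_n$, and we picture $\Delta_n$ as hanging from its root. A black vertex is a \emph{leaf} if it has valence one and \emph{inner} otherwise. It is \emph{free} if $C_\beta=1$. Two black vertices adjacent to a common white vertex are \emph{neighbours}.

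Lift $\Delta_n$ to a subtree of $\T_n$, and conjugate so that its root is the vertex~$A$. Then $H_n$ is generated by $A$ and the stabilisers of the black vertices of~$\Delta_n$. By \eqref{eq:H}, the groups $C_\beta$ generate~$B$. Moreover there is an inner vertex, since otherwise all black vertices are adjacent to the root and $H_n=F$.

The tree $\tilde\Delta_n$ is the union of the translates $\Delta_na^{-x}$, which meet only at the root, and $\sigma_0(\Delta_na^{-x})=\sigma_x(\Delta_n)$. By Lemma~\ref{lem:steady}, the subtree $\bigcup_x\sigma_x(\Delta_n)$ projects to the tree $\Delta_{n+1}$ bijectively on edges, hence isomorphically. We take it as the lift of $\Delta_{n+1}$, and translate it to move its root to~$A$. Translation does not affect differences of colours. Write $c_n(\beta)$ for the colour of $\beta$ in the lift of~$\Delta_n$, and $j(\beta)$ for its type. The following rules hold.

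\begin{enumerate}
\item[(R1)] For $x\in X$, let \emph{arm $x$} be obtained from $\Delta_n$ by collapsing all edges of colour other than~$x$. Then $\Delta_{n+1}$ is the union of the arms, glued at the images of the root of~$\Delta_n$. We call this vertex the \emph{centre} of $\Delta_{n+1}$.
\item[(R2)] If $\omega_{n,w}(C_\beta)\ne0$, then the image of $\beta$ in arm $c_n(\beta)+w$ is the root of $\Delta_{n+1}$.
\item[(R3)] A vertex of valence one is either the root or a non-free black vertex.
\item[(R4)] Neighbours of the same colour have different types, and at the next level they are neighbours of different colours.
\end{enumerate}
Indeed, (R1) restates the construction. In (R2) the image is a white vertex with non-trivial stabiliser. Rule (R3) follows from the minimality of~$\T_n$, and (R4) is~\eqref{eq:split}.

If $\beta$ is free of valence two, with upper edge $(j,g)$ and lower edge $(j,bg)$, we call $b$ its \emph{label}. By \eqref{eq:lambda} the label is the same at the next level, except that it is inverted if the upper and lower edges change places. The same formula gives one more rule.
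\begin{enumerate}
\item[(R5)] Let $\beta$ have label~$b$, and let $\gamma$ be a neighbour below $\beta$ with $c_n(\gamma)\ne c_n(\beta)$. Let $\gamma'$ be a black vertex of colour $c_n(\gamma)$ adjacent to the upper white vertex of~$\beta$; if that white vertex is the root, we also allow $\gamma'=\beta$. Then $\gamma$ and $\gamma'$ are neighbours in $\Delta_{n+1}$, and
\[
c_{n+1}(\gamma)-c_{n+1}(\gamma')=j(\gamma)-j(\gamma')+\omega_{n,\,c_n(\gamma)-c_n(\beta)}(b).
\]
\end{enumerate}
To see this, put $x=c_n(\gamma)$. The edges of $\gamma$ and $\gamma'$ at $Abg$ and $Ag$ are sent to $(j(\gamma),\lambda_x(bg))$ and $(j(\gamma'),\lambda_x(g))$. When $\gamma'=\beta$, we use that $g\in A$, so that all $\lambda_{x'}(g)$ are trivial.

\begin{lemma}\label{lem:star}
Suppose that there is only one inner vertex~$\beta$, that it is free of valence two, and that at every large level all leaves lie below $\beta$ and differ from it in colour. Then \textup{(E)} holds.
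\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_k$ be the leaves. Put $C_i=C_{\gamma_i}$, $j_i=j(\gamma_i)$, $j_0=j(\beta)$ and $y_{n,i}=c_n(\beta)-c_n(\gamma_i)$. In arm $c_n(\beta)$, everything below $\beta$ collapses to a white vertex of valence one. By (R3) this is the root of $\Delta_{n+1}$. So (R2) gives (E1). Also the label of $\beta$ is inverted at each step, so at level $n$ it is $b^{(-1)^{n+1}}$ for a fixed $b\in B_{j_0}$. Now (R5), with $\gamma=\gamma_i$ and $\gamma'=\beta$, gives (E2).
\end{proof}

\begin{lemma}\label{lem:one}
If $|J|=1$, then \textup{(E)} holds.
\end{lemma}

\begin{proof}
Here neighbours have different colours, and only one black vertex is adjacent to the root.

Consider a lower edge of an inner vertex $\beta$ with no inner vertex below it. The black vertices below this edge are neighbours of~$\beta$. So in arm $c_n(\beta)$ they collapse to a white vertex of valence one, which must be the root. Hence there is only one such edge. It follows that the inner vertices have valence two and form a descending path $\beta_1,\dots,\beta_N$ starting next to the root. The root of $\Delta_{n+1}$ is the image in arm $c_n(\beta_N)$ of the part below~$\beta_N$. By (R2),
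\begin{equation}\label{eq:active}
\omega_{n,w}(C_\gamma)\ne0\ \Longrightarrow\ \gamma\text{ is a leaf below }\beta_N\text{ and }w=c_n(\beta_N)-c_n(\gamma).
\end{equation}
By (S2), the inner vertices are free. If $N=1$, then Lemma~\ref{lem:star} applies.

Let $N\ge2$. In $\Delta_{n+1}$ the inner vertices again lie on a path from the root, and a path meets at most two arms outside the centre. So the colours of $\beta_1,\dots,\beta_N$ alternate between two values, and $\beta_{N-1}$ is the lowest inner vertex of $\Delta_{n+1}$. The leaves below it in $\Delta_{n+1}$ are those below it in $\Delta_n$ that share its colour. These are not neighbours of $\beta_{N-1}$ in $\Delta_n$, so they lie below $\beta_N$. They are then neighbours of each other, so there is exactly one, say~$\gamma$.

Thus from level $n+1$ on, the same vertex $\gamma$ is the only leaf below the lowest inner vertex. By \eqref{eq:active}, (S2) and (R3), there are no other leaves, and $C_\gamma=B$. So for large~$n$ the black vertices form a path $\beta_1,\dots,\beta_N,\beta_{N+1}=\gamma$ with alternating colours, and $\omega_{n,w}=0$ unless $w=y_n:=c_n(\beta_N)-c_n(\gamma)$.

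Let $b_i$ be the label of~$\beta_i$. By (R5), the vertices $\gamma$ and $\beta_{N-1}$ become neighbours whose colours differ by $\omega_{n,-y_n}(b_N)$. This is non-zero, so $-y_n=y_n$ and $y_n=m/2$. Hence at all large levels the colours of neighbours differ by $m/2$. Apply (R5) to $\beta_{i+1}$ and $\beta_{i-1}$ if $i>1$, and to $\beta_2$ and $\beta_1$ if $i=1$. This gives $\omega_{n,m/2}(b_i)=m/2$ for every~$i$. Labels change only by inversion, so (E) holds with $k=1$, $C_1=B$, $y_{n,1}=m/2$ and $b$ any label.
\end{proof}

\begin{lemma}\label{lem:many}
If $G$ is a multi-EGS group with $|J|\ge2$, then \textup{(E)} holds.
\end{lemma}

\begin{proof}
Say that a black vertex $\beta$ \emph{turns} at level $n$ if it separates the centre of $\Delta_{n+1}$ from the root. If $\beta$ does not turn, then the black vertices below it in $\Delta_{n+1}$ are those below it in $\Delta_n$ that share its colour.

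Suppose that $\beta$ turns. By (S2), every non-free $\gamma$ has $\omega_w(C_\gamma)\ne0$ for some~$w$. By (R2), all non-free vertices lie below one lower edge of~$\beta$. Also each of them has a unique such $w=y_\gamma$, and
\begin{equation}\label{eq:turn}
c_n(\gamma)+y_\gamma=c_n(\beta).
\end{equation}
In particular $\beta$ is free, and by (R3) it has valence two.

Every inner vertex $\beta$ turns infinitely often. Otherwise the set of black vertices below it is eventually constant, so they all share its colour at every large level. One of them is a neighbour of~$\beta$, contrary to (R4).

So all inner vertices are free of valence two. When $\beta$ turns, all leaves are below it, and the set of leaves below $\beta$ cannot grow while $\beta$ does not turn. Hence at every level all leaves lie below all inner vertices. The inner vertices therefore form a descending path $\beta_1,\dots,\beta_N$, and all leaves are adjacent to the lower white vertex of~$\beta_N$. Every type occurs among the leaves, since their groups generate~$B$.

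Some leaf has the same type as~$\beta_N$, and so a different colour. It is still below $\beta_N$ at the next level, so $\beta_N$ turns. Thus \eqref{eq:turn} holds for the lowest inner vertex at every level. There are at least two leaves, and by (R4) they cannot all have the same colour at two consecutive levels. So the $y_\gamma$ are not all equal. The leaves therefore occupy at least two arms of $\Delta_{n+1}$, and their common white vertex is the centre. It follows that all inner vertices turn at every level, so they always have the same colour. By (R4) we get $N=1$, and Lemma~\ref{lem:star} applies.
\end{proof}

Combining Proposition~\ref{pro:reduction} with Lemmas~\ref{lem:one} and~\ref{lem:many} gives the following.

\begin{theorem}\label{thm:necessary}
Assume \textup{(a)}, \textup{(b)} or the hypotheses of Theorem~\ref{thm:composite}\textup{(i)}. If $G\notin\MF$, then \textup{(E)} holds.
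\end{theorem}

\section{Maximal subgroups of infinite index}

\subsection{Prime-power degree}
In this subsection we assume (a) or (b), with $m$ a power of~$p$. We also assume that (E) holds for $n\ge n_0$ and that $G$ is not infinite dihedral. If $m=2$, then $|J|=1$ by Lemma~\ref{lem:E}, and so $|B|>2$.

For $n\ge n_0$ put $b_n=b^{(-1)^{n+1}}$ and
\[
S_n=\bigl\langle a,\ (c_{[j_0-y_{n,i}]})^{b_n}\bigm| c\in C_i,\ 1\le i\le k\bigr\rangle\le F.
\]
Clearly $S_nF'=F$.

\begin{lemma}\label{lem:proper}
We have $\pi_n(S_n)\ne G_n$.
\end{lemma}

\begin{proof}
Write $y=y_{n,i}$. By (E1), the only possibly non-trivial sections of $(c_{[j_0-y]})^{b_n}$ are
\[
(a^{\omega_{n,y}(c)})^{b_n}\ \text{ at }j_0,\qquad c^{a^{\omega_{n,-y}(b_n)}}\ \text{ at }j_0-y.
\]
By (E2) the second equals $c_{[j_0-y_{n+1,i}]}$. The $A$-conjugates of these generators generate $S_n\cap F^\circ$. Using (S1) and $b_{n+1}=b_n^{-1}$, we get $\pr_x(S_n)=S_{n+1}^{\,b_n}$ for all~$x$.

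Next we show that $S_n\ne F$. We have $b\ne1$, by (E2) for an index with $j_i=j_0$. After killing the $B_j$ with $j\ne j_0$, the group $b_nS_nb_n^{-1}$ lies in the subgroup generated by $b_nAb_n^{-1}$ and $Y=\langle B_{j_0}^{a^l}\mid l\ne0\rangle$. Non-trivial elements of $b_nAb_n^{-1}$ begin and end with a directed syllable. Those of $Y$ begin and end with a power of~$a$, and contain a directed syllable. So alternating products are reduced, and none of them equals~$a$.

Suppose that $\pi_n(S_n)=G_n$. Then each of the finitely many generators of $F$ differs from an element of $S_n$ by an element of $\ker\pi_n$. By Lemma~\ref{lem:kernel}, $S_n$ and $F$ have the same projection at any sufficiently deep vertex. But these projections are a conjugate of some $S_{n'}$ and $F$ respectively, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pgroup}
Every proper quotient of $G_{n_0}$ is a finite $p$-group.
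\end{lemma}

\begin{proof}
Renumber the levels so that $n_0=0$; we use only (E1) and Lemma~\ref{lem:E}. At level $n$ there are a directed $d$ and $y\ne0$ with $\omega_{n,y}(d)=1$ and $\omega_{n,w}(d)=0$ for $w\ne y$. Note that a nilpotent quotient of $F$ is a finite $p$-group.

\emph{Step 1: $G_{n+1}/R_n$ is a finite $p$-group.} For directed $c$ and~$c'$, the element $[c_{[0]},c'_{[0]}]$ has section $[c,c']$ at $0$ and trivial sections elsewhere. So directed elements commute modulo~$R_n$. The element $[d_{[0]},c_{[y]}]$ has sections $[a,c]$ at $y$ and $[d,a^{\omega_{n,-y}(c)}]$ at~$0$, and trivial sections elsewhere.

If $2y\ne0$, taking $c=d$ gives $[a,d]\in R_n$. Then $[a,c]\in R_n$ for all directed~$c$, so $G_{n+1}/R_n$ is abelian.

If $2y=0$ and $m\ge4$, then Lemma~\ref{lem:E} gives $B_{j_0}=\langle d\rangle$, and the other $B_j$ are central modulo~$R_n$. Also $[d,d^a]=1$. Hence the commutator of $d_{[0]}$ with its conjugate by $d_{[y]}$ has section $[a,a^d]$ at $y$ and trivial sections elsewhere. So $G_{n+1}/R_n$ is nilpotent.

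If $m=2$, put $D_n=\ker\omega_{n,1}\ne1$. Then $D_n\le R_n$, so $G_{n+1}/R_n$ is generated by $a$ and any $c\in B\setminus D_n$. By (S2) we can choose $c\in D_{n'}$ for some $n'>n$. At each level $l$, the sections of $(ac)^2$ equal $c$ if $c\in D_l$, and are conjugate to $ac$ otherwise. So $ac$ has $2$-power order in $G_{n+1}$, and the quotient is a finite $2$-group.

\emph{Step 2: if $1\ne N\trianglelefteq G$, then $N_n=G_n$ for some~$n$.} Let $g\in N_n$ with $\alpha(g)=l\ne0$, and apply \eqref{eq:conj} to $h=d_{[0]}$. Unless $l=y=m/2$, one of the sections of $h$ at $y\pm l$ is trivial, so $a\in N_{n+1}$. By \eqref{eq:conj} every directed element is conjugate to a power of $a$ modulo $N_{n+1}$, so $N_{n+1}=G_{n+1}$.

If $l=y=m/2$, then $a$ is conjugate to $d$ modulo $N_{n+1}$, so $N_{n+1}$ contains an element with $\alpha=1$. For $m\ge4$ we repeat the argument with $l=1$. For $m=2$, it follows that for all $n'\ge n$ the group $N_{n'}$ contains an element with $\alpha=1$, and \eqref{eq:conj} gives $D_{n'}\le N_{n'+1}$. Directed elements of $N_{n'}$ also lie in $N_{n'+1}$. By (S2) the $D_{n'}$ are not all equal, so they generate~$B$. Hence $N_{n'}=G_{n'}$ for large~$n'$.

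\emph{Step 3.} By \eqref{eq:K}, $R_n/K_{n+1}$ embeds in $G_n/K_n$. By Step~1 and induction, every $G_n/K_n$ is a finite $p$-group. So $G_n/[G_n,K_n]$ is nilpotent, and hence a finite $p$-group. By Step~2 and \eqref{eq:K}, every non-trivial normal subgroup of $G$ contains $[G_n,K_n]^{[n]}$ for some~$n$. As $G/\St_G(n)$ is a finite $p$-group, the result follows.
\end{proof}

\begin{theorem}\label{thm:sufficient}
Assume \textup{(a)} or \textup{(b)}. If \textup{(E)} holds and $G$ is not infinite dihedral, then $G\notin\MF$.
\end{theorem}

\begin{proof}
Put $S=\pi_{n_0}(S_{n_0})$. As $S$ maps onto the abelianisation of $G_{n_0}$, Lemmas~\ref{lem:proper} and~\ref{lem:pgroup} show that it is a proper prodense subgroup. So $G_{n_0}\notin\MF$. Hence $G$ is not virtually metanilpotent, and by Proposition~\ref{pro:quotients} it is weakly branch.

Let $M$ be the group of all $g\in G$ whose sections at $X^{n_0}$ all lie in~$S$. This is a proper subgroup. Let $N\trianglelefteq G$ have finite index, and let $v\in X^{n_0}$. Then $Y=\pr_v(N\cap\rist_G(v))$ is a non-trivial normal subgroup of $G_{n_0}$, and $Y^{[n_0]}\le N$. Since $YS=G_{n_0}$, every element of $G$ can be moved into $M$ by an element of $Y^{[n_0]}$. So $M$ maps onto every finite quotient of~$G$.
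\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:EGS} and~\ref{thm:spinal}]
Theorem~\ref{thm:spinal} follows from Theorems~\ref{thm:necessary} and~\ref{thm:sufficient}. Theorem~\ref{thm:EGS} follows from these and Lemma~\ref{lem:E}. Indeed, for $m=2$ the conditions of that lemma describe the infinite dihedral group, which is in~$\MF$. For $m\ge4$ the group $G$ is not dihedral, since $a$ has order $m$ in $G/G'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Sunic}]
(i) For $m=2$, condition (E) says that some $b\in B$ has $\omega_{n,1}(b)=1$ for all large~$n$. It is well known that this is equivalent to $G$ not being torsion; we recall Grigorchuk's argument. If such a $b$ exists, then at all large levels the sections of $(ab)^2$ are conjugate to~$ab$. So $ab$ has infinite order in some~$G_n$, and $G$ is not torsion.

Otherwise we show by induction on $\ell(g)$ that every $g\in F$ has finite order in every~$G_n$. If $\alpha(g)=1$, then the sections of $g^2$ are conjugate, are no longer than~$g$, have the same image $b$ in~$B$, and have $\alpha$-value $\omega_{n,1}(b)$. Iterating, we may assume that $\alpha(g)=0$. Then $g$ is conjugate to a directed element or has shorter sections.

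(ii) Here (S1) and (E1) force $y_{n,i}=1$ for some~$i$. Then (E2) gives $y_{n+1,i}=0$, so (E) fails.

(iii) Here $\omega_{n,1}(b_1)=\omega_{n,-1}(b_2)=(-1)^n$, and the other values on $b_1$ and $b_2$ vanish. So (E) holds with $C_i=\langle b_i\rangle$, $y_{n,1}=1$, $y_{n,2}=-1$ and $b=b_1^{-1}b_2$.
\end{proof}

\subsection{Other degrees}
The dense subgroup below is the intersection of $G$ with the topological full group of an odometer.

\begin{proof}[Proof of Theorem~\ref{thm:composite}]
Part (i) follows from Theorem~\ref{thm:necessary} and Lemma~\ref{lem:E}. We prove~(ii).

Since $q\nmid r$ and $r>2$, we have $e_{-q}=0$ and $2q\ne0$. The element $[b,b_{[q]}]\in\gamma_3(G)$ has section $[a,b]$ at $q$ and trivial sections elsewhere. Hence $(G')^{[1]}\le\gamma_3(G)$, and $K_n\ge G'$ for all~$n$. The sections of $b$ include $b$, $a$ and~$1$, and they are all congruent modulo $\pr_x(G')$. So $\pr_x(G')=G$.

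Let $1\ne N\trianglelefteq G$. By \eqref{eq:conj} and Lemma~\ref{lem:pairs} in case~(c), some $N_n$ contains~$G'$. So $N_{n+1}=G$, and \eqref{eq:K} gives
\begin{equation}\label{eq:basis}
N\ge\gamma_3(G)^{[n+1]}\ge(G')^{[n+2]}.
\end{equation}

Put $g=ba$. As $\sum_we_w=1$, for each $x\in X$ we have $g^m|_x=g^{t_x}$ with $t_x\in A$. Hence $\langle g\rangle$ is transitive on every level, and no non-trivial power of $g$ fixes an infinite path. Let $M$ be the set of $h\in G$ for which there is an $n$ such that, on each subtree rooted at level~$n$, the element $h$ agrees with some power of~$g$. This is a subgroup containing~$g$. It does not contain~$b$, because $b$ fixes the path $00\cdots$ and acts non-trivially below each of its vertices. From the definition,
\begin{equation}\label{eq:glue}
h\in\St_G(1)\ \text{ and }\ h|_x\in M^{t_x}\text{ for all }x\quad\Longrightarrow\quad h\in M.
\end{equation}

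We show by induction that $M(G')^{[n]}=G$ for all $n\ge0$. Consider $h=\prod_{i=1}^{q}b_{[ir]}$. Its section at $x$ is congruent to $g$ modulo $G'$ if $r\mid x$. Otherwise it is trivial, because $e_q+e_{q+r}=0$. By \eqref{eq:glue}, we can move $h$ into $M$ by an element of $(G')^{[1]}\le G'$. So $b^q\in MG'$, and by symmetry $b^r\in MG'$. As $g\in M$, we get $MG'=G$.

Now suppose that $M(G')^{[n]}=G$, and let $h\in G$. After multiplying by a power of~$g$, we may assume that $h\in\St_G(1)$. Each $h|_x$ can be moved into $M^{t_x}$ by an element of $(G')^{[n]}$. By \eqref{eq:glue}, $h$ can be moved into $M$ by an element of $(G')^{[n+1]}\le G$. This completes the induction.

By \eqref{eq:basis}, $M$ is a proper prodense subgroup, so $G\notin\MF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Theorem~\ref{thm:EGS} shows that (i) implies (ii), and (ii) contains (iii). If (i) fails, then $m$ is either a power of $2$ or not a prime power. In these cases Theorem~\ref{thm:EGS} and Theorem~\ref{thm:composite}(ii) respectively give a GGS-group outside~$\MF$.
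\end{proof}

\end{document}
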